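\documentclass[a4paper,11pt]{article}

\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\ML}{\ensuremath{\mathsf{ML}}\xspace}
\newcommand{\MDL}{\ensuremath{\mathsf{MDL}}\xspace}
\newcommand{\MTL}{\ensuremath{\mathsf{MTL}}\xspace}
\newcommand{\bisim}[1]{\rightleftharpoons_{#1}}
\newcommand{\cneg}{\mathord{\sim}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\nbh}[3]{\mathrm{N}^{#2}_{#3}(#1)}
\newcommand{\dM}{\widehat{M}}
\newcommand{\dN}{\widehat{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Van Benthem Theorem\\ for Modal Team Semantics}
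\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kontinen, M\"uller, Schnoor and Vollmer extended van Benthem's theorem to team
semantics: modal team logic \MTL defines precisely the team properties that are
first-order definable and invariant under bisimulation. We give a short proof of
their theorem, including its two further characterizations, from the definitions
alone. Both hard implications are read off from one model, made of two layered
copies of the given model. All that we need to know about first-order logic is
proved by one short induction on formulas. The same proof covers finite models
and yields the optimal modal depth $2^q-2$ for quantifier rank $q$.
\end{abstract}

\section{Introduction}

Whether one quantity depends on another cannot be seen from a single
observation. Team semantics, on which dependence logic is built~\cite{Va07},
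therefore interprets a formula in a set of assignments. In modal dependence logic
\MDL~\cite{Va08} this set, the \emph{team}, consists of worlds of a Kripke model.
Closing \MDL under classical negation gives M\"uller's \emph{modal team logic}
\MTL~\cite{Mu14}.

The expressive power of modal logics is measured by bisimulation. By a theorem of
van Benthem~\cite{vB76}, a first-order property of worlds is definable in basic
modal logic \ML if and only if it is invariant under bisimulation.
Rosen~\cite{Ro97} proved the same for finite models; see~\cite{Ot26} for a recent
survey of such results. Bisimulation was lifted to teams
in~\cite{HLSV14,KMSV14}. Kontinen, M\"uller, Schnoor and Vollmer~\cite{KMSV15}
then showed that four conditions on a team property $P$ coincide:
\begin{enumerate}[(i)]
\item $P$ is expressible in \MTL,
\item $P$ is bisimulation-invariant and expressible in first-order logic,
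\item $P$ is $k$-bisimulation-invariant for some $k$,
\item $P$ is bisimulation-invariant and $k$-local for some $k$.
\end{enumerate}

The difficulty lies in getting from (ii) to (iii). The proof in~\cite{KMSV15}
first goes to (iv). It adds infinitely many copies of all neighborhoods of a
certain radius to two models, constructs a bijection between the results, and
applies Hanf's locality theorem. A second construction, unravelling into
forests, then leads to (iii).

One can also attach a new root whose successors form the team and appeal to van
Benthem's theorem, but this moves the work into the proof of that theorem. Its
textbook proof uses compactness and saturated models~\cite{BRV01}. The simplest
self-contained proof known to us, and the closest to ours, is
Otto's~\cite{Ot04}, which is also the basis of the recent analysis
in~\cite{TY26}. For quantifier rank $q$, Otto pads a model and its restriction to
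a neighborhood with $q$ copies of each. He then wins an Ehrenfeucht--Fra\"iss\'e
game by a strategy that tracks the distances between the chosen elements and the
copies still unused. (Abramsky and Marsden~\cite{AM21} isolate this step as the
Workspace Lemma and prove it in detail.) Here, too, the outcome is locality, and
an unravelling argument follows.

In this paper we lead (ii) and (iv) directly to (iii) by a single construction.
We arrange the model in layers and put a complete copy next to a truncated one.
Once any one layer is deleted, it makes no difference, up to isomorphism, which
copy carries the team. A first-order sentence cannot tell the difference either,
because a quantifier touches only one half of an interval of untouched layers.
This interval is all the bookkeeping there is. We need no locality theorem,
compactness, games, padding or trees.

The ingredients have precedents. The reduction to bounded bisimulation by
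truncating a model, and the halving of distances, are in~\cite{Ot04}, and
layering is a familiar weak form of unravelling. Exchanging two isomorphic
neighborhoods while fixing everything else is an idea from proofs of Gaifman
locality~\cite{HLN99,Li00}. Moving the defect of a near-isomorphism away from the
chosen elements is known from Cai, F\"urer and Immerman~\cite{CFI92}. Our
contribution is the observation that, if layering comes \emph{first}, two copies
and one explicit exchange map are enough. The remaining implications are proved
along the usual lines~\cite{HLSV14,KMSV15}; we include them so that the proof
relies on no cited result.

\section{Preliminaries}

As in~\cite{KMSV15}, the set $X\neq\emptyset$ of propositional variables is
finite. A \emph{Kripke model} $M=(W,R,\pi)$ has a nonempty set $W$ of worlds, a
set $R\subseteq W\times W$ of edges and a valuation $\pi\colon X\to 2^W$. Subsets
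of $W$ are called \emph{teams}. We write $R[w]$ for the set of successors of $w$,
in whichever model $w$ belongs to, and $R[T]=\bigcup_{w\in T}R[w]$. The formulas
of \MTL are generated by
\[
\varphi ::= p\mid\neg p\mid\cneg\varphi\mid(\varphi\wedge\varphi)\mid
(\varphi\vee\varphi)\mid\Diamond\varphi\mid\Box\varphi\qquad(p\in X),
\]
and \ML consists of the formulas without $\cneg$. The \emph{modal depth}
$\md(\varphi)$ is the nesting depth of $\Diamond$ and $\Box$ in $\varphi$.

\begin{definition}
Satisfaction in a team $T$ of $M$ is given by the clauses
\[
\begin{array}{lcl}
M,T\models p &\text{iff}& T\subseteq\pi(p),\\
M,T\models\neg p &\text{iff}& T\cap\pi(p)=\emptyset,\\
M,T\models\cneg\psi &\text{iff}& M,T\not\models\psi,\\
M,T\models\psi_1\wedge\psi_2 &\text{iff}& M,T\models\psi_1\text{ and }M,T\models\psi_2,\\
M,T\models\psi_1\vee\psi_2 &\text{iff}& T=T_1\cup T_2\text{ for some $T_1,T_2$ with }M,T_i\models\psi_i\ (i=1,2),\\
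M,T\models\Box\psi &\text{iff}& M,R[T]\models\psi,\\
M,T\models\Diamond\psi &\text{iff}& M,T'\models\psi\text{ for some $T'\subseteq R[T]$ that meets $R[w]$ for all $w\in T$.}
\end{array}
\]
\end{definition}

For $\varphi\in\ML$, we write $M,w\models\varphi$ for ordinary Kripke semantics
and $\varphi^{dual}$ for the negation normal form of $\neg\varphi$. The two
semantics are connected by the well-known \emph{flatness} of \ML.

\begin{proposition}\label{prop:flat}
For $\varphi\in\ML$, we have $M,T\models\varphi$ iff $M,w\models\varphi$ for all
$w\in T$.
\end{proposition}

\begin{proof}
By induction on $\varphi$. Every step is immediate, except that from right to
left witnesses must be named. For $\psi_1\vee\psi_2$ take
$T_i=\{w\in T\mid M,w\models\psi_i\}$, and for $\Diamond\psi$ take
$T'=\{w\in R[T]\mid M,w\models\psi\}$.
\end{proof}

We turn to bisimulation. Say that a relation \emph{links} two sets if every
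element of either set is related to some element of the other.

\begin{definition}
A \emph{bisimulation} between $M$ and $N$ is a relation $Z$ between their worlds
such that, whenever $(w,v)\in Z$, the worlds $w$ and $v$ satisfy the same
variables and $Z$ links $R[w]$ and $R[v]$. Worlds $w$ and $v$ are
\emph{$0$-bisimilar} if they satisfy the same variables, and
\emph{$(k+1)$-bisimilar} if in addition $k$-bisimilarity links $R[w]$ and $R[v]$.
We write $(M,T)\bisim{}(N,U)$ if some bisimulation links $T$ and $U$, and
$(M,T)\bisim{k}(N,U)$ if $k$-bisimilarity links them.
\end{definition}

By induction on $k$, worlds related by a bisimulation are $k$-bisimilar, so
$\bisim{}$ implies $\bisim{k}$. It is convenient to describe $\bisim{k}$ by
\emph{$k$-types} (cf.~\cite{Lu17}). Let
\[
\tp_0(w)=\{p\in X\mid w\in\pi(p)\},\qquad
\tp_{k+1}(w)=\bigl(\tp_0(w),\,\tp_k(R[w])\bigr),
\]
where $\tp_k(T)=\{\tp_k(w)\mid w\in T\}$. This recursion restates the definition
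above: two worlds are $k$-bisimilar iff their $k$-types are equal, and
\[
(M,T)\bisim{k}(N,U)\quad\text{iff}\quad\tp_k(T)=\tp_k(U).
\]
Since $X$ is finite, there are only finitely many $k$-types for each $k$.

\begin{proposition}\label{prop:inv}
Let $\varphi\in\MTL$ with $\md(\varphi)\le k$. If $\tp_k(T)=\tp_k(U)$, then
$M,T\models\varphi$ iff $N,U\models\varphi$.
\end{proposition}

\begin{proof}
By induction on $\varphi$, for all $k$, $T$ and $U$. Literals, $\wedge$ and
$\cneg$ are immediate. In the other cases it suffices, by symmetry, to match the
teams that witness $M,T\models\varphi$ with teams of $N$ having the same types.
\begin{itemize}
\item For $\vee$, given $T=T_1\cup T_2$, let
$U_i=\{v\in U\mid\tp_k(v)\in\tp_k(T_i)\}$. Then $U=U_1\cup U_2$ and
$\tp_k(U_i)=\tp_k(T_i)$.
\item For $\Box$, the set $\tp_{k-1}(R[T])$ is the union of the second components
of the types in $\tp_k(T)$. Hence it equals $\tp_{k-1}(R[U])$.
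\item For $\Diamond$, given the witness $T'\subseteq R[T]$, let
$U'=\{v\in R[U]\mid\tp_{k-1}(v)\in\tp_{k-1}(T')\}$. The previous item gives
$\tp_{k-1}(U')=\tp_{k-1}(T')$. Every $v\in U$ has the $k$-type of some $w\in T$,
and as $w$ has a successor in $T'$, the world $v$ has one in $U'$.\qedhere
\end{itemize}
\end{proof}

Finally, we recall the \emph{Hintikka formulas}~\cite{GO07}. For a $0$-type $s$
and a $(k+1)$-type $(s,B)$, let
\[
\chi_s=\bigwedge_{p\in s}p\wedge\bigwedge_{p\in X\setminus s}\neg p,\qquad
\chi_{(s,B)}=\chi_s\wedge\bigwedge_{t\in B}\Diamond\chi_t\wedge
\Box\bigvee_{t\in B}\chi_t .
\]
Empty conjunctions are dropped, and the empty disjunction is $p\wedge\neg p$. By
induction on $k$, for every $k$-type $t$ the \ML-formula $\chi_t$ has modal depth
at most $k$, and $M,w\models\chi_t$ iff $\tp_k(w)=t$.

\section{Main Result: Characterizing \MTL}

We regard a pair $(M,T)$ also as a first-order structure with universe $W$. A
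binary symbol $E$ denotes $R$, and unary symbols $T$ and $W_p$ denote the team
and the sets $\pi(p)$. First-order formulas may use equality.

\begin{definition}
A \emph{team property} is a class $P$ of pairs $(M,T)$ with $T\neq\emptyset$. An
\MTL-formula or a first-order sentence \emph{expresses} $P$ if, among such pairs,
it is true exactly in the members of $P$. We call $P$
\emph{bisimulation-invariant} if it is closed under $\bisim{}$, and
\emph{$k$-bisimulation-invariant} if it is closed under $\bisim{k}$.
\end{definition}

\begin{definition}
The \emph{$k$-neighborhood} $\nbh TkM$ is the restriction of $M$ to the worlds
reachable from $T$ in at most $k$ steps. A team property $P$ is \emph{$k$-local}
if, for all $M$ and $T\ne\emptyset$, we have $(M,T)\in P$ iff
$(\nbh TkM,T)\in P$.
\end{definition}

\begin{theorem}[Kontinen, M\"uller, Schnoor, Vollmer~\cite{KMSV15}]\label{thm:main}
For every team property $P$, the following conditions are equivalent:
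\begin{enumerate}[(i)]
\item $P$ is expressible in \MTL,
\item $P$ is bisimulation-invariant and expressible in first-order logic,
\item $P$ is $k$-bisimulation-invariant for some $k$,
\item $P$ is bisimulation-invariant and $k$-local for some $k$.
\end{enumerate}
\end{theorem}

We follow~\cite{KMSV15} in leaving out the empty team. The proof applies equally
if it is admitted, with locality still required for nonempty teams only.

\subsection{The Doubled Model}\label{sect:double}

Fix $k\in\mathbb N$.

\begin{definition}
The \emph{doubled model} $\dM$ of $M=(W,R,\pi)$ has the worlds $(w,i,c)$ with
$w\in W$, $c\in\{0,1\}$ and $0\le i\le k+c$. Such a world lies in \emph{layer}
$i$ and \emph{copy} $c$, and it satisfies the same variables as $w$. There is an
edge from the world $(w,i,c)$ to the world $(w',i',c')$ iff
\[
(w,w')\in R,\qquad i'=\min(i+1,k+1),\qquad c'=c .
\]
For a team $T$ of $M$, let $T^c=\{(w,0,c)\mid w\in T\}$.
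\end{definition}

In the following picture of $\dM$, each arrow stands for the relation $R$.
\[
\begin{array}{lrccccccccl}
\text{layer:}& &0& &1& & & &k& &k+1\\[2pt]
\text{copy 1:}&T^1\subseteq&W&\to&W&\to&\cdots&\to&W&\to&W\circlearrowleft\\
\text{copy 0:}&T^0\subseteq&W&\to&W&\to&\cdots&\to&W& &
\end{array}
\]
Up to bisimulation, copy $1$ retains everything about $(M,T)$, whereas copy $0$
retains only the $k$-types.

\begin{lemma}\label{lem:bisim}
We have $(M,T)\bisim{}(\dM,T^1)$. If $(M,T)\bisim{k}(N,U)$, then
$(\dM,T^0)\bisim{}(\dN,U^0)$.
\end{lemma}

\begin{proof}
For the first claim, relate $w$ to all worlds $(w,i,1)$. For the second, relate
$(w,i,0)$ to $(v,i,0)$ whenever $w$ and $v$ are $(k-i)$-bisimilar. This links
$T^0$ and $U^0$, and related worlds satisfy the same variables. Their successor
sets are linked by the definition of $(k-i)$-bisimilarity if $i<k$, and are empty
if $i=k$.
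\end{proof}

To compare $T^0$ with $T^1$, we exchange the two copies in front of a given
layer. For $0\le j\le k+1$, let
\[
f_j(w,i,c)=
\begin{cases}
(w,i,1-c)&\text{if }i<j,\\
(w,i,c)&\text{if }i\ge j.
\end{cases}
\]
The layers $0,\dots,k$ occur in both copies, so $f_j$ is well defined and
permutes every layer.

\begin{lemma}\label{lem:swap}
The map $f_j$ is an isomorphism between the structures obtained from $(\dM,T^0)$
and $(\dM,T^1)$ by deleting layer $j$.
\end{lemma}

\begin{proof}
Clearly $f_j$ respects the valuation. No edge joins a layer before $j$ and a
layer after $j$. Before layer $j$ the two copies have the same edges, and after
it $f_j$ is the identity. If $j>0$, then $f_j$ maps $T^0$ onto $T^1$; if $j=0$,
both teams have been deleted.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:fo}
If $2^q\le k+2$, then $(\dM,T^0)$ and $(\dM,T^1)$ satisfy the same first-order
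sentences of quantifier rank at most $q$.
\end{lemma}

\begin{proof}
Call an interval $J\subseteq\{0,\dots,k+1\}$ a \emph{gap} of a tuple $\bar a$ of
worlds if no entry of $\bar a$ has its layer in $J$. In that case $f_j(\bar a)$
is the same tuple for all $j\in J$. We claim: if $\psi(\bar x)$ has quantifier
rank at most $r$, and $J$ is a gap of $\bar a$ with $|J|=2^r$, then
\[
(\dM,T^0)\models\psi(\bar a)\quad\text{iff}\quad
(\dM,T^1)\models\psi(f_j(\bar a))\qquad\text{for }j\in J.
\]
The lemma is the case of the empty tuple and $J=\{0,\dots,2^q-1\}$.

We use induction on $\psi$. Atomic formulas are covered by Lemma~\ref{lem:swap},
since $\bar a$ avoids layer $j$. Negation and conjunction are immediate. Let
$\psi=\exists y\,\theta(\bar x,y)$, and consider any layer $i$. One of the two
halves of $J$ does not contain $i$; choose $j$ in that half, which does not
affect $f_j(\bar a)$. For every $b$ in layer $i$, the half is a gap of
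$(\bar a,b)$ of size $2^{r-1}$, so by induction
\[
(\dM,T^0)\models\theta(\bar a,b)\quad\text{iff}\quad
(\dM,T^1)\models\theta(f_j(\bar a),f_j(b)).
\]
Since $f_j$ permutes layer $i$, this layer contains a witness for $y$ on the left
iff it contains one on the right. As $i$ was arbitrary, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Proof of implications (ii) $\to$ (iii) and (iv) $\to$ (iii)}
\label{sect:hard}

\begin{proof}
In either case we choose $k$ such that, for all $M$ and $T$,
\begin{equation}\label{eq:same}
(\dM,T^0)\in P\quad\text{iff}\quad(\dM,T^1)\in P.
\end{equation}
Under (ii), let $q\ge1$ bound the quantifier rank of a sentence expressing $P$.
Then $k=2^q-2$ works by Lemma~\ref{lem:fo}. Under (iv), take $k$ such that $P$ is
$k$-local. Layer $k+1$ cannot be reached from layer $0$ within $k$ steps. By
Lemma~\ref{lem:swap}, $f_{k+1}$ therefore restricts to an isomorphism, in
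particular a bisimulation, between $(\nbh{T^0}{k}{\dM},T^0)$ and
$(\nbh{T^1}{k}{\dM},T^1)$. Now $k$-locality gives~\eqref{eq:same}.

Let $(M,T)\bisim{k}(N,U)$. By Lemma~\ref{lem:bisim},
\[
(M,T)\bisim{}(\dM,T^1),\qquad
(\dM,T^0)\bisim{}(\dN,U^0),\qquad
(\dN,U^1)\bisim{}(N,U).
\]
By bisimulation invariance and~\eqref{eq:same}, $P$ contains all six pairs or
none of them. Hence $P$ is $k$-bisimulation-invariant.
\end{proof}

\subsubsection{Proof of equivalence (i) $\leftrightarrow$ (iii) and implication (iii) $\to$ (ii)}
\label{sect:define}

\begin{proof}
Proposition~\ref{prop:inv} gives (i) $\to$ (iii). Assume (iii). Then $P$ is
bisimulation-invariant, and whether $(M,T)\in P$ depends only on $\tp_k(T)$. So
$P$ is a Boolean combination of the finitely many conditions ``$t\in\tp_k(T)$'',
where $t$ is a $k$-type. Both \MTL and first-order logic have conjunction and
classical negation, so it suffices to express one such condition. In \MTL this is
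done by $\cneg\chi_t^{dual}$, by Proposition~\ref{prop:flat}. In first-order
logic it is done by $\exists x\,(T(x)\wedge\chi_t^*(x))$. Here ${}^*$ is the
standard translation, which turns $p$ into $W_p(x)$, $\Diamond\psi$ into
$\exists y\,(E(x,y)\wedge\psi^*(y))$ and $\Box\psi$ into
$\forall y\,(E(x,y)\to\psi^*(y))$.
\end{proof}

\subsubsection{Proof of implication (iii) $\to$ (iv)}

\begin{proof}
Let $P$ be $k$-bisimulation-invariant, and hence bisimulation-invariant. By
induction on $i\le k$, a world reachable from $T$ in at most $k-i$ steps has the
same $i$-type in $M$ as in $\nbh TkM$. For $i=k$ this gives
$(M,T)\bisim{k}(\nbh TkM,T)$, so $P$ is $k$-local.
\end{proof}

\section{Finite Models and Modal Depth}

The proof gives two refinements of Theorem~\ref{thm:main}. They are the team
counterparts of Rosen's theorem~\cite{Ro97} and of Otto's optimal bound $2^q-1$
for properties of worlds~\cite{Ot04}.

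\begin{corollary}
Theorem~\ref{thm:main} remains true if all notions are restricted to finite
models.
\end{corollary}

\begin{proof}
The only models constructed from $M$ are $\dM$ and neighborhoods in $M$ or $\dM$.
They are finite if $M$ is.
\end{proof}

\begin{corollary}
A bisimulation-invariant team property expressed by a first-order sentence of
quantifier rank $q\ge1$ is expressed by an \MTL-formula of modal depth at most
$2^q-2$. This bound is optimal for every $q$.
\end{corollary}

\begin{proof}
Section~\ref{sect:hard} gives $k$-bisimulation invariance for $k=2^q-2$, and the
formula of Section~\ref{sect:define} has modal depth at most $k$. For optimality,
we may assume $q\ge2$. Let
\begin{align*}
\delta_0(x,y)&=E(x,y), & \delta_{r+1}(x,y)&=\exists z\,(\delta_r(x,z)\wedge\delta_r(z,y)),\\
\alpha_0(x)&=T(x), & \alpha_{r+1}(x)&=\exists z\,(\alpha_r(z)\wedge\delta_r(z,x)),\\
\beta_0(x)&=W_p(x), & \beta_{r+1}(x)&=\exists z\,(\delta_r(x,z)\wedge\beta_r(z)).
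\end{align*}
The formulas with index $r$ have quantifier rank $r$. They assert, respectively,
a walk of length $2^r$ from $x$ to $y$, a walk of length $2^r-1$ from $T$ to $x$,
and a walk of length $2^r-1$ from $x$ to $\pi(p)$. So the sentence
$\exists x\,(\alpha_{q-1}(x)\wedge\beta_{q-1}(x))$ has rank $q$ and asserts a
walk of length $k$ from $T$ to $\pi(p)$. It is equivalent to
$\cneg\Box^k\neg p$ and thus bisimulation-invariant.

Now take a directed path with $k$ edges whose first world forms the team. Make
$p$ true either at the last world only or nowhere, and all other variables false.
The two teams are $(k-1)$-bisimilar, and the sentence separates them. By
Proposition~\ref{prop:inv}, no \MTL-formula of modal depth less than $k$ does.
\end{proof}

\section{Conclusion}

The van Benthem theorem for teams comes down to one fact: for large $k$, neither
a first-order sentence nor a local property can tell which copy of the doubled
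model carries the team. The theorems of van Benthem and Rosen, which we did not
use, follow as well. Given a bisimulation-invariant formula $\varphi(x)$, apply
(ii) $\to$ (iii) to $\exists x\,(T(x)\wedge\varphi(x))$ and consider singleton
teams. This shows that the truth of $\varphi$ at a world depends only on its
$k$-type, so $\varphi$ is equivalent to a disjunction of formulas $\chi_t$.

We close with two questions about the reach of the method.
\begin{enumerate}
\item Layering destroys frame conditions such as symmetry and transitivity. Which
of the characterization theorems over special classes of frames~\cite{DO09} have
a comparably short proof?
\item The truncated copy contains new worlds without successors, which a global
modality can detect. Can the construction be adapted to logics with such a
modality?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AM21}
S.~Abramsky and D.~Marsden.
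Comonadic semantics for hybrid logic and bounded fragments.
arXiv:2110.09844, 2021.

\bibitem{vB76}
J.~van Benthem.
\emph{Modal Correspondence Theory}.
PhD thesis, Universiteit van Amsterdam, 1976.

\bibitem{BRV01}
P.~Blackburn, M.~de Rijke, and Y.~Venema.
\emph{Modal Logic}.
Cambridge University Press, 2001.

\bibitem{CFI92}
J.-Y.~Cai, M.~F\"urer, and N.~Immerman.
An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica}, 12:389--410, 1992.

\bibitem{DO09}
A.~Dawar and M.~Otto.
Modal characterisation theorems over special classes of frames.
\emph{Annals of Pure and Applied Logic}, 161:1--42, 2009.

\bibitem{GO07}
V.~Goranko and M.~Otto.
Model theory of modal logic.
In \emph{Handbook of Modal Logic}, pages 249--329. Elsevier, 2007.

\bibitem{HLN99}
L.~Hella, L.~Libkin, and J.~Nurmonen.
Notions of locality and their logical characterizations over finite models.
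\emph{Journal of Symbolic Logic}, 64:1751--1773, 1999.

\bibitem{HLSV14}
L.~Hella, K.~Luosto, K.~Sano, and J.~Virtema.
The expressive power of modal dependence logic.
In \emph{Advances in Modal Logic 10}. College Publications, 2014.

\bibitem{KMSV14}
J.~Kontinen, J.-S.~M\"uller, H.~Schnoor, and H.~Vollmer.
Modal independence logic.
In \emph{Advances in Modal Logic 10}. College Publications, 2014.

\bibitem{KMSV15}
J.~Kontinen, J.-S.~M\"uller, H.~Schnoor, and H.~Vollmer.
A van Benthem theorem for modal team semantics.
In \emph{Computer Science Logic (CSL 2015)}, LIPIcs 41, 2015. arXiv:1410.6648.

\bibitem{Li00}
L.~Libkin.
Logics with counting and local properties.
\emph{ACM Transactions on Computational Logic}, 1:33--59, 2000.

\bibitem{Lu17}
M.~L\"uck.
Canonical models and the complexity of modal team logic.
arXiv:1709.05253, 2017.

\bibitem{Mu14}
J.-S.~M\"uller.
\emph{Satisfiability and Model Checking in Team Based Logics}.
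PhD thesis, Leibniz Universit\"at Hannover, 2014.

\bibitem{Ot04}
M.~Otto.
Elementary proof of the van Benthem--Rosen characterisation theorem.
Technical Report 2342, Department of Mathematics, TU Darmstadt, 2004.

\bibitem{Ot26}
M.~Otto.
Invariance and expressiveness: modal variations.
arXiv:2611.26244, 2026.

\bibitem{Ro97}
E.~Rosen.
Modal logic over finite structures.
\emph{Journal of Logic, Language and Information}, 6:427--439, 1997.

\bibitem{TY26}
Y.~Takeda and K.~Yokoyama.
Bisimulations in second-order arithmetic.
arXiv:2607.01970, 2026.

\bibitem{Va07}
J.~V\"a\"an\"anen.
\emph{Dependence Logic}.
Cambridge University Press, 2007.

\bibitem{Va08}
J.~V\"a\"an\"anen.
Modal dependence logic.
In \emph{New Perspectives on Games and Interaction}, pages 237--254.
Amsterdam University Press, 2008.

\end{thebibliography}

\end{document}
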